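\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.74,vscale=0.76]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The X-ray transform on manifolds with hyperbolic cusps]{The X-ray transform on manifolds with hyperbolic cusps: optimal weights and continuous tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
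Guedes Bonthonneau and Lefeuvre proved that, on a negatively-curved manifold $M^{d+1}$ with hyperbolic cusps, the X-ray transform is injective on solenoidal $2$-tensors that are Hölder continuous, lie in $H^1$, and grow at most like a small power of the height $y$. We prove that it is injective on continuous solenoidal $2$-tensors of size $O(y^\beta)$ if and only if $\beta<d/2+\sqrt{d+d^2/4}$. We also find the optimal exponent for every positive even order, and for every odd order when there are at least two cusps. In order to do so, we replace the Livšic theorem, which is not available in this generality, by an average over random closed geodesics. The same method gives solenoidal injectivity for bounded continuous tensors on all finite-volume manifolds of pinched negative curvature whose curvature tensor has bounded derivatives.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Solenoidal injectivity}

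When a negatively-curved metric $g$ is deformed in the direction of a symmetric $2$-tensor $f$, the first variation of the length of a closed geodesic is half the integral of $f$ along it. Guillemin and Kazhdan \cite{GK80} used this to reduce the spectral rigidity of closed surfaces to a linear question, which makes sense for tensors of any order. For a continuous symmetric $m$-tensor $f$, put $\pi_m^*f(x,v)=f_x(v,\dots,v)$ and define the \emph{X-ray transform}
\[
I_mf(\mathbf c)=\frac1{\ell(\mathbf c)}\int_0^{\ell(\mathbf c)}\pi_m^*f(\mathbf c(t),\dot{\mathbf c}(t))\dd t,
\]
where $\mathbf c$ runs over the closed geodesics. Let $D$ be the symmetrized covariant derivative and $D^*=\Tr\nabla$ the divergence, both acting on distributions. The transform vanishes on \emph{potential} tensors $Dp$. The question is whether it is injective on \emph{solenoidal} tensors, that is on $\ker D^*$.

On closed manifolds the answer is positive for negatively-curved surfaces \cite{GK80}, in negative curvature in all dimensions by Croke--Sharafutdinov \cite{CS98}, and for Anosov surfaces by Paternain--Salo--Uhlmann \cite{PSU14} and Guillarmou \cite{Gui17}. Gouëzel--Lefeuvre \cite{GoL21} proved stability estimates for Hölder tensors, and Guillarmou--Lefeuvre \cite{GL19} deduced the local rigidity of the marked length spectrum from the case $m=2$. These works rely on a version of the Livšic theorem \cite{Liv72}, and so they require more of $f$ than continuity.

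In this article, a \emph{cusp manifold} is a complete connected negatively-curved manifold $(M^{d+1},g)$, $d\geq1$, which is the union of a compact part $M_0$ and of a finite, non-zero number of ends
\[
[1,+\infty)_y\times(\R^d/\Lambda)_\theta,\qquad g=y^{-2}(\mathrm dy^2+\mathrm d\theta^2).
\]
Here $\Lambda$ is a torsion-free crystallographic group, which depends on the end. We set $y=1$ on $M_0$. For $0\le k\le\infty$, we denote by $y^\beta C^k$ the space of $C^k$ tensors with $|\nabla^jf|\leq C_jy^\beta$ for all integers $j\leq k$.

The X-ray transform on such manifolds was studied by Guedes Bonthonneau and Lefeuvre. Let $-\kappa_0$ be the maximum of the sectional curvature, so that $\kappa_0\le1$. They proved \cite[Theorem 1]{BL1} that $I_2$ is injective on
\[
y^\beta C^\alpha\cap H^1\cap\ker D^*,\qquad 0<\alpha<1,\quad 0<\beta<\sqrt{\kappa_0}\,\alpha,
\]
and they applied this to the marked length spectrum in \cite{BL2}. We are not aware of any later improvement. We remove the Hölder and $H^1$ assumptions, treat all orders, and find the exact range of $\beta$. It does not depend on the curvature.

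Write $(a)_j=a(a+1)\cdots(a+j-1)$ and, for $q\geq1$,
\begin{equation}\label{eq:P}
\mc P_{q,d}(\lambda)=\sum_{j=0}^q\frac{(-q)_j\,(\frac\lambda2)_j\,(\frac{d-\lambda}2)_j}{(\frac12-q)_j\,(\frac d2)_j\,j!}.
\end{equation}
For $m=2q$, let $\lambda_{m,d}$ be the smallest positive zero of $\mc P_{q,d}$. We will see that it lies in $(d,d+1)$. For $m$ odd, let $\lambda_{m,d}=d$. Our main result is:

\begin{theorem}\label{thm:main}
Let $(M^{d+1},g)$ be a cusp manifold and $m\geq1$. For every $\beta<\lambda_{m,d}$, the X-ray transform $I_m$ is injective on
\[
y^\beta C^0(M,S^mT^*M)\cap\ker D^*.
\]
If $m$ is even, or if $M$ has at least two cusps, this range is optimal: $I_m$ is not injective on $y^{\lambda_{m,d}}C^\infty\cap\ker D^*$. If $m$ is odd and $M$ has one cusp, injectivity holds for every $\beta<d+1$.
\end{theorem}

Since $\mc P_{1,d}(\lambda)=1+\lambda(d-\lambda)/d$, we obtain the sharp form of \cite[Theorem 1]{BL1}.

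\begin{corollary}
On a cusp manifold $M^{d+1}$, for any $0\leq\alpha\leq\infty$, the transform $I_2$ is injective on $y^\beta C^\alpha\cap\ker D^*$ if and only if
\[
\beta<\frac d2+\sqrt{d+\frac{d^2}4}.
\]
\end{corollary}

The critical exponent is the indicial root $\lambda_d^+$ of $D^*D$ computed in \cite{BL1}. It is larger than $d$, so the range includes tensors that are not integrable.

\subsection{The kernel of the X-ray transform}

Theorem \ref{thm:main} comes from a description of the kernel on tensors that need not be solenoidal. For $m=0$, the equation $f=Dp$ means $f=0$.

\begin{theorem}\label{thm:kernel}
Let $(M^{d+1},g)$ be a cusp manifold and $f$ a symmetric $m$-tensor, $m\geq0$. Assume either that $f\in y^\beta C^0$ with $\beta<2d$, or that $f\in y^\beta C^\infty$ with $\beta\in\R$ arbitrary. Then $I_mf=0$ if and only if $f=Dp$ for a continuous tensor $p$ bounded by a power of $y$.
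\end{theorem}

For bounded tensors, the ends do not have to be hyperbolic. To our knowledge the next statement is new even for closed manifolds.

\begin{theorem}\label{thm:finite}
Let $(M^{d+1},g)$ be complete, connected and of finite volume, with sectional curvature between two negative constants. Assume that all covariant derivatives of the curvature tensor are bounded. If $f$ is a bounded continuous symmetric $m$-tensor with $I_mf=0$, then $f=Dp$ for a continuous tensor $p\in L^2$. If moreover $D^*f=0$, then $f=0$.
\end{theorem}

A growth assumption cannot be omitted from Theorem \ref{thm:kernel}: on every orientable surface with cusps and for every $m$, it fails for some smooth tensor of size $O(e^{Cy})$ (Proposition \ref{prop:exp}). We do not know whether Theorem \ref{thm:kernel} holds for continuous tensors when $\beta\geq2d$.

The main step is to show that a continuous tensor in the kernel is smooth modulo a potential tensor. We glue independent random geodesic segments into a long closed geodesic. If the joint law of the two ends of a segment is changed while the law of each end is kept, the expected contribution of the junctions does not change. This gives information on the integrals of $f$ along open segments. It is an averaged, linearized form of Otal's recovery of cross-ratios from the marked length spectrum \cite{Ota92}. No modulus of continuity is needed, because integration along geodesics is smoothing on average, as in the velocity averaging lemmas of \cite{GLPS88}. We then choose an oscillating change of law and conclude by ellipticity of a normal operator, as in \cite{SSU05,Gui17}. Orbits above a height $Y$ have to be discarded. We arrange that this costs only the mass of the orbits making \emph{two} high excursions, which is why $2d$ appears instead of $d$.

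\subsection{Outline of the paper}

Section \ref{sec:geo} contains the geometric estimates. In Section \ref{sec:random} we construct the random closed geodesics, and in Section \ref{sec:reg} we prove the regularity statement. In Section \ref{sec:xray} we treat smooth tensors, using an Abel transform on the zero Fourier mode and the Pestov identity. We then compute the indicial roots of $D^*D$ in every order and prove the three theorems.

\section{Geodesics on manifolds with hyperbolic cusps}\label{sec:geo}

\subsection{The geometric setup}

Write $M=\Gamma\backslash\tM$ and fix $o\in\tM$ above $M_0$. Tensors on $M$ are real, and are identified with their lifts. The manifold $\tM$ has bounded geometry, so local elliptic and interpolation estimates hold on its unit balls with uniform constants. We denote by $\pi:SM\to M$ the projection, by $\varphi_t$ the geodesic flow, by $X$ its generator and by $\mu$ the Liouville measure. The integral of $\pi_m^*f$ along an oriented geodesic segment is written $\int_{[x,x']}f$. Since $X\pi_{m-1}^*=\pi_m^*D$, we have $I_m(Dp)=0$ whenever $p$ and $Dp$ are continuous. We fix an even function $\chi\in C^\infty_{\mathrm{comp}}((-2,2),[0,1])$ equal to $1$ on $[-1,1]$.

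In a cusp, write $v=v_y\,y\partial_y+v_\theta\cdot y\partial_\theta$. Then
\begin{equation}\label{eq:X}
X=v_y\,y\partial_y+v_\theta\cdot y\partial_\theta-|v_\theta|^2\partial_{v_y}+v_y\,v_\theta\cdot\partial_{v_\theta}.
\end{equation}
An \emph{excursion} is a maximal orbit segment in $\{y>1\}$. Along it the \emph{apex} $R=y/|v_\theta|$ is constant, and if $R$ is finite then $y=R/\cosh(t-t_0)$. The function $\log y$ is $1$-Lipschitz on $M$, and
\begin{equation}\label{eq:vol}
\mu\{y\geq Y\}\leq CY^{-d},\qquad B(x,r)\to M\ \text{ is at most $C_r\,y(x)^d$-to-one}.
\end{equation}

We use two standard consequences of negative curvature in $\tM$, see \cite{BH99}.
\begin{itemize}
\item[(H1)] Suppose that the corresponding ends of two segments are at most $r$ apart. Then the unit tangent vectors of the first, at distance at least $L\geq r$ from its ends, lie within $Ce^{-c(L-r)}$ of those of the second.
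\item[(H2)] A broken geodesic whose angles are bounded below and whose edges are long enough is a uniform quasi-geodesic. The segment joining two vertices passes within a bounded distance of the intermediate vertices, in order.
\end{itemize}

\subsection{Large spheres}

For $x\neq x'$ in $\tM$, let $e(x,x')\in S_x\tM$ point towards $x'$. Define the Jacobian $J$ by
\begin{equation}\label{eq:J}
\mathrm d\mu(z)\dd t=\frac{\mathrm dx\dd x'}{J(x,x')},\qquad x=\pi z,\quad x'=\pi\varphi_tz,\quad t>0.
\end{equation}
It is symmetric, since $\mu$ is invariant under the flow and under $v\mapsto-v$. The next lemma is a form of the classical bounded distortion property.

\begin{lemma}\label{lem:spheres}
\begin{enumerate}
\item Let $d(x_0,x')\geq2$ and $0\leq t\leq d(x_0,x')+1$. For $k\geq1$, the $k$-th derivatives in $x\in B(x_0,1)$ of
\[
d(x,x'),\qquad\log J(x,x'),\qquad e(x',x),\qquad\varphi_t(e(x,x'))
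\]
are bounded by a constant depending only on $k$ and $M$.
\item If $x'$ lies within distance $r$ of $[x,x'']$ and the three points are at least $1$ apart, then $J(x,x'')\asymp_rJ(x,x')J(x',x'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=d(\cdot,x')$, $n=\nabla u$ and $U=\nabla^2u$. On $\{u\geq1/2\}$ the tensor $U$ is bounded, $Un=0$, and $U\geq\sqrt{\kappa_0}$ on $n^\perp$. Differentiating $|n|^2=1$ gives, for $k\geq3$,
\[
\nabla_n\nabla^ku+\sum_{i=1}^k\nabla^ku(\cdot,\dots,U\cdot,\dots,\cdot)=E_k,
\]
where $U$ acts on the $i$-th slot, and $E_k$ is a polynomial in the $\nabla^ju$, $1\le j<k$, and in the curvature and its derivatives. Since $\nabla^ku(n,\dots,n)=0$, it follows that $\frac12\,n|\nabla^ku|^2\leq-\sqrt{\kappa_0}|\nabla^ku|^2+|E_k||\nabla^ku|$. By induction, each $\nabla^ku$ is bounded on $\{u\geq1/2\}$.

Let $\Phi_s$ be the radial projection onto $\{u=s\}$, $s\geq1$. As a map from $\{u=s+1\}$, it has bounded derivatives and contracts by a factor $e^{-\sqrt{\kappa_0}}$. Composing such maps, the chain rule and an induction on $k\ge1$ show that the $k$-th derivatives of $\Phi_s$ at $x$ are $O(e^{-c(u(x)-s)})$ for $1\le s\le u(x)$. This gives the claim for $e(x',x)$, which is a function of $\Phi_1x$. It also gives it for $\varphi_te(x,x')$, which equals $-n(\Phi_{u(x)-t}x)$ except during a final time interval of bounded length. The claim for $J$ follows from
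\[
\log J(x,x')=\log J(\Phi_1x,x')+\int_1^{u(x)}\Tr U(\Phi_sx)\dd s.
\]
By (1), it suffices to prove (2) for $x'\in[x,x'']$. Then the Jacobi equation gives $J(x,x'')=J(x,x')J(x',x'')\det(U_x+U_{x''})$, where $U_x$ and $U_{x''}$ are the shape operators at $x'$ of the spheres centered at $x$ and $x''$. The determinant is bounded above and below.
\end{proof}

\subsection{High excursions}

\begin{lemma}\label{lem:exc}
Let $x\in\tM$ and $T,Y\geq1$.
\begin{enumerate}
\item The set of $v\in S_x\tM$ whose orbit reaches $\{y\geq Y\}$ at some time $t\in[0,T]$ has measure at most $Cy(x)^dTY^{-d}$.
\item The set of $v\in S_x\tM$ for which this happens after a visit to $\{y=1\}$ during $[0,t]$ has measure at most $CTY^{-d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $Y\geq e^3y(x)$. Such an orbit stays above $Y/e$ for a unit of time, so the measure is at most
\[
\Psi(x):=\int_{y(x')\geq Y/e,\ d(x,x')\leq T+1}\frac{\mathrm dx'}{J(x,x')}.
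\]
By Lemma \ref{lem:spheres}, we may replace $J(x,x')^{-1}$ by its average over $B(x,1)$ in the first variable. Then \eqref{eq:J}, \eqref{eq:vol} and the invariance of $\mu$ give $\Psi(x)\leq Cy(x)^dTY^{-d}$.

(2) We may assume $Y\geq e^4$ and $y(x)\geq e^3$. Let $(x_i)$ be a maximal $1$-separated subset of the boundary of the horoball containing $x$. The orbit leaves the horoball near some $x_i$. By Lemma \ref{lem:spheres}(2) and the bound on $\Psi(x_i)$, with $T+1$ in place of $T$, the measure is at most $CTY^{-d}\sum_iJ(x,x_i)^{-1}$. In the horoball $J(x,x_i)=\sinh^d d(x,x_i)$, so the sum is at most
\[
C\int_{\R^d}\Big(\frac{y(x)}{y(x)^2+|\theta|^2}\Big)^d\dd\theta,
\]
which is finite and independent of $x$.
\end{proof}

\section{Integrals of continuous tensors along long segments}\label{sec:random}

\subsection{An averaging lemma}

For a continuous $m$-tensor $h$, set
\[
\mc Mh(z)=\sup_{0\leq s\leq1}\Big|\int_0^s\pi_m^*h(\varphi_tz)\dd t\Big|.
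\]
Cutting an interval along a translate of $\Z$, and averaging over the translates, we get
\begin{equation}\label{eq:M}
\Big|\int_{t_1}^{t_2}\pi_m^*h(\varphi_tz)\dd t\Big|\leq2\int_{t_1-1}^{t_2}\mc Mh(\varphi_tz)\dd t.
\end{equation}
Similarly $|\int_{\mathbf c}h|\leq\int_{\mathbf c}\mc Mh$ for a closed geodesic $\mathbf c$. Also $\Lip(\mc Mh)\leq C\|h\|_{C^1}$.

\begin{lemma}\label{lem:moll}
There are $C,\delta>0$ such that every continuous, compactly supported tensor $f$ on $M$ is the uniform limit, as $\eta\to0$, of smooth tensors $f_\eta$, $0<\eta<1$, with
\[
\|f_\eta\|_{C^1}\leq C\eta^{-1}\|f\|_\infty,\qquad\int_{SM}\mc M(f-f_\eta)\dd\mu\leq C\eta^\delta\|f\|_\infty.
\]
\end{lemma}

\begin{proof}
Assume $\|f\|_\infty=1$. Define $f_\eta$ on $\tM$ by integrating the parallel transport of $f$ against $\eta^{-d-1}\chi(2d(x,x')/\eta)$, normalized so as to have mass $1$ in Euclidean space. The convergence and the first bound are clear. The tensor $h=f-f_\eta$ is bounded. As the smoothing operator is symmetric, $|\langle h,k\rangle_{L^2(\tM)}|\leq C\eta\Lip(k)$ for every Lipschitz tensor $k$ supported in a unit ball. By \eqref{eq:J}, for $0\le s\le1$,
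\[
\Big\|\int_0^s\pi_m^*h\circ\varphi_t\dd t\Big\|^2_{L^2(SM)}=2\int_M\int_{\tM}\frac{(s-d(x,x'))_+}{J(x,x')}\,\pi_m^*h(e(x,x'))\,\pi_m^*h(-e(x',x))\dd x'\dd x.
\]
Split the inner integral with the cutoff $\chi(d(x,x')/r)$. The part near $x$ is $O(r)$. The other part pairs $h$ with a tensor of Lipschitz constant $O(r^{-d-1})$, so it is $O(\eta r^{-d-1})$. Taking $r^{d+2}=\eta$ and $\delta=1/(4d+8)$, we find that the $L^2$ norm, hence the $L^1$ norm, is $O(\eta^{2\delta})$. It remains to sum over a grid of values of $s$ of mesh $\eta^\delta$.
\end{proof}

\subsection{Random closed geodesics}

Fix $(x_0,v_0)\in S\tM$ and a large $T$. Put $y_0=y(x_0)$ and
\[
\Omega^\pm=\{\exp_{x_0}(tv)\ :\ |v|=1,\ \angle(v,\pm v_0)\leq\pi/4,\ |t-2T|\leq2\},\qquad \mathrm d\nu(x)=\frac{\mathrm dx}{J(x_0,x)}.
\]
The masses $\nu(\Omega^\pm)$ depend only on $d$. For $(x,x')\in\Omega^-\times\Omega^+$, the segment $[x,x']$ passes within a bounded distance of $x_0$. So by Lemma \ref{lem:spheres},
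\begin{equation}\label{eq:prod}
\mathrm d\nu(x)\dd\nu(x')\asymp J(x,x')^{-1}\dd x\dd x'.
\end{equation}
By \eqref{eq:J}, this measure is dominated by the image of $\mathrm d\mu(z)\dd s\dd s'$ under
\begin{equation}\label{eq:ends}
(z,s,s')\longmapsto(\pi\varphi_{-s}z,\pi\varphi_{s'}z),
\end{equation}
where $d(\pi z,x_0)$, $|s-2T|$ and $|s'-2T|$ are bounded. Hence, for $H\geq0$ on $SM$,
\begin{equation}\label{eq:dom}
\iint_{\Omega^-\times\Omega^+}\Big(\int_{[x,x']}H\Big)\dd\nu\dd\nu\leq Cy_0^dT\int_{SM}H\dd\mu.
\end{equation}
For a continuous tensor $f$, define on $\Omega^-\times\Omega^+$
\[
\mc Gf(x,x')=\int_{[x,x']\cap B(x_0,T)}f.
\]
The following statement is our substitute for the Livšic theorem.

\begin{proposition}\label{prop:glue}
Let $f\in y^\beta C^0$, with $\beta\geq0$ arbitrary, satisfy $I_mf=0$. There are $A$ and $Y_0$, which may be taken arbitrarily large, such that the following holds for all $Y\geq Y_0$, $T=A\log Y$ and $(x_0,v_0)\in S\tM$. Let $G^\pm\subset\Omega^\pm$ be Borel sets such that $\nu(G^\pm)\geq\frac12\nu(\Omega^\pm)$, and $y\leq Y^2$ on $[x_0,x]$ for all $x\in G^\pm$. If $\sigma\in L^\infty(G^-\times G^+)$ has $\nu$-integral zero in each variable separately, then
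\[
\Big|\iint_{G^-\times G^+}\sigma\,\mc Gf\dd\nu\dd\nu\Big|\leq Y^{-1}\|\sigma\|_\infty.
\]
\end{proposition}

\begin{proof}
It suffices to prove the bound $CY^{-2}$ for real $\sigma$ with $|\sigma|\leq1$. The constants $C,c$ below do not depend on $A$. We take $A$ large, and then $Y_0$ large; in particular $T\leq Y$.

\emph{Step 1: the closed geodesics.} Fix two cones $K^\pm\subset\tM$ with vertex $o$, spanned by disjoint closed caps of $S_o\tM$. Since $M$ has finite volume, $\Gamma$ acts minimally on the sphere at infinity. By compactness, there is a finite subset of $\Gamma$ whose elements suffice to move any point far from $o$ into either cone. So for $x\in G^\pm$ we can choose, measurably, $\alpha(x)\in\Gamma$ with
\begin{equation}\label{eq:alpha}
d(x,\alpha(x)o)\leq2\log Y+C,\qquad\alpha(x)^{-1}x_0\in K^\pm.
\end{equation}

Let $n\geq3$ and let $(x_i,x_i')$, $i\in\Z/n\Z$, be independent random points of $G^-\times G^+$ with law proportional to $(1+\sigma)\,\nu\otimes\nu$. Put $\gamma_i=\alpha(x_i)^{-1}\alpha(x_i')$, $h_0=1$ and $h_{i+1}=h_i\gamma_i$ for $i\in\Z$. Consider the broken geodesic with vertices
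\[
\dots,\quad h_io,\quad h_i\alpha(x_i)^{-1}x_0,\quad h_{i+1}o,\quad\dots
\]
Its edges are translates of the segments $[\alpha(x_i)o,x_0]$ and $[x_0,\alpha(x_i')o]$, so their lengths lie in $[T,3T]$. Its angles are bounded below. At the translates of $x_0$ this follows from the definition of $\Omega^\pm$, and at the translates of $o$ from that of $K^\pm$. By (H2), $h_n$ is hyperbolic and its axis follows the broken geodesic at bounded distance. Let $\mathbf c$ be the corresponding closed geodesic. Its length is at most $6nT$.

By \eqref{eq:alpha} and convexity, $y\leq CY^4$ on $\mathbf c$. We replace $f$ by $\chi(y/Y^5)f$. This does not change $\mc Gf$ on $G^-\times G^+$, and we now have $\int_{\mathbf c}f=0$ with $f$ compactly supported and $\|f\|_\infty\leq Y^C$.

\emph{Step 2: comparison with the Liouville measure.} We claim that, for $H\geq0$ Lipschitz on $SM$ and $1\leq k<n/2$,
\begin{equation}\label{eq:frost}
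\frac1n\,\E\int_{\mathbf c}H\leq Y^{Ck}\int_{SM}H\dd\mu+Y^Ce^{-ckT}\Lip(H).
\end{equation}
We first show that, for every $\gamma\in\Gamma\setminus\{1\}$,
\begin{equation}\label{eq:law}
\mathbb P(\gamma_{-k}\cdots\gamma_k=\gamma)\leq Y^{Ck}J(o,\gamma o)^{-1}.
\end{equation}
A ball of radius $2\log Y+C$ has volume at most $Y^C$, and $\log J$ is Lipschitz away from the diagonal. Hence $\nu\{x:\alpha(x)=\alpha\}\leq Y^CJ(x_0,\alpha o)^{-1}$. By independence, (H2) and Lemma \ref{lem:spheres}(2), each sequence $(\alpha(x_i),\alpha(x_i'))_{|i|\leq k}$ that produces $\gamma$ has probability at most $Y^{Ck}J(o,\gamma o)^{-1}$. Such a sequence is determined by the vertices of its broken geodesic from $o$ to $\gamma o$. Each vertex lies in $\Gamma o\cup\Gamma x_0$, at bounded distance from $[o,\gamma o]$, and within $3T$ of the previous one. This leaves at most $CTy_0^d\leq Y^C$ choices per vertex, and \eqref{eq:law} follows.

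Cut $\mathbf c$ into arcs $\mathbf c_i$ at the projections of the points $h_io$ on the axis. Their images in $SM$ all have the same law, so the left side of \eqref{eq:frost} is $\E\int_{\mathbf c_0}H$. Let $\gamma=\gamma_{-k}\cdots\gamma_k$. By (H1), for all $b\in B(o,1)$ and $b'\in B(\gamma o,1)$,
\[
\int_{\mathbf c_0}H\leq\int_{[b,b']}H+CTe^{-ckT}\Lip(H).
\]
Average over $b,b'$ and take expectations. By \eqref{eq:law} and \eqref{eq:J}, the first term contributes at most
\[
Y^{Ck}\int_{B(o,1)}\int_{B(b,CkT)}\Big(\int_{[b,b']}H\Big)\frac{\mathrm db'\dd b}{J(b,b')}\leq CY^{Ck}(kT)^2\int_{SM}H\dd\mu.
\]
This proves \eqref{eq:frost}.

\emph{Step 3: smoothing.} Let $c$ be small enough for \eqref{eq:frost} and for the applications of (H1) in Step 4. Let $f^{(k)}$ be the tensor $f_\eta$ of Lemma \ref{lem:moll} with $\eta=e^{-ckT/4}$. The function $H=\mc M(f^{(k+1)}-f^{(k)})$ has integral at most $Y^Ce^{-\delta ckT/4}$ and Lipschitz constant at most $Y^Ce^{ckT/2}$. For $A$ large, \eqref{eq:frost} therefore gives
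\[
\frac1n\,\E\Big|\int_{\mathbf c}(f^{(k+1)}-f^{(k)})\Big|\leq Y^{-2k},\qquad1\leq k<n/2.
\]
Sum over $k$. As $\int_{\mathbf c}f=0$, $\ell(\mathbf c)\le 6nT$ and $f^{(k)}\to f$ uniformly, we obtain
\begin{equation}\label{eq:small}
\limsup_{n\to\infty}\frac1n\Big|\E\int_{\mathbf c}f^{(1)}\Big|\leq2Y^{-2}.
\end{equation}

\emph{Step 4: the junctions.} For $x\in G^\pm$, let $\bar x$ be the point of $[x_0,x]$ at distance $T$ from $x_0$. By (H1) and \eqref{eq:alpha}, the axis passes within $Ce^{-cT}$ of the images of $\bar x_i$ and $\bar x_i'$ under $h_i\alpha(x_i)^{-1}$. The ends of $[x_i,x_i']\cap B(x_0,T)$ also lie within $Ce^{-cT}$ of $\bar x_i$ and $\bar x_i'$. Let $U(x',x)$ be the integral of $f^{(1)}$ over $[\alpha(x')^{-1}\bar x',\alpha(x)^{-1}\bar x]$. Since $\|f^{(1)}\|_{C^1}\leq Y^Ce^{cT/4}$, we get for $A$ large
\[
\int_{\mathbf c}f^{(1)}=\sum_{i\in\Z/n\Z}\big(\mc Gf^{(1)}(x_i,x_i')+U(x_i',x_{i+1})\big)+O(nY^{-2}).
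\]
The points $x_i'$ and $x_{i+1}$ are independent, and their laws do not depend on $\sigma$. So $\E\,U(x_i',x_{i+1})$ does not depend on $\sigma$. Applying \eqref{eq:small} to $\sigma$ and to $0$, and subtracting, we find $|\iint\sigma\,\mc Gf^{(1)}\dd\nu\dd\nu|\leq CY^{-2}$. Finally, \eqref{eq:M}, \eqref{eq:dom} and Lemma \ref{lem:moll} give $\iint|\mc G(f-f^{(1)})|\dd\nu\dd\nu\leq Y^Ce^{-\delta cT/4}\leq Y^{-2}$.
\end{proof}

\section{Regularity modulo potential tensors}\label{sec:reg}

\subsection{A local normal operator}

Let $\pi_{m*}$ be the adjoint of $\pi_m^*$, and set
\[
Nf=\pi_{m*}\int_\R\chi(t/3)\,\pi_m^*f\circ\varphi_t\dd t.
\]
There are no conjugate points, so $N$ is a properly supported pseudo-differential operator of order $-1$ on $\tM$. Its principal symbol is the quadratic form $h\mapsto\frac{2\pi}{|\xi|}\int_{v\perp\xi}|\pi_m^*h(v)|^2\dd v$, which is positive definite on the tensors $h$ with $\iota_\xi h=0$; see \cite{SSU05,Gui17}. Thus the system $(N,D^*)$ is left elliptic.

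\begin{lemma}\label{lem:gauge}
If $f\in y^\beta C^0$ and $Nf\in y^\beta C^\infty$, then $f=f'+Dp$ with $f'\in y^\beta C^\infty$ and $p\in y^\beta C^0$. The decomposition can be chosen independently of $\beta$.
\end{lemma}

\begin{proof}
The operator $D^*D$ is uniformly elliptic. It has a $\Gamma$-invariant parametrix $Q$ in the bounded geometry calculus on $\tM$, with kernel supported within distance $1$ of the diagonal \cite{Shu92}. Put $p=QD^*f$ and $f'=f-Dp$. The operator $QD^*$ has order $-1$, so its kernel is uniformly integrable and $p\in y^\beta C^0$. The $L^2$ norm of $f'$ on unit balls is $O(y^\beta)$, and $D^*f'=(1-D^*DQ)D^*f\in y^\beta C^\infty$. Moreover
\[
NDp=-\frac13\,\pi_{m*}\int_\R\chi'(t/3)\,\pi_{m-1}^*p\circ\varphi_t\dd t.
\]
This operator has a uniformly smooth kernel supported in $3\leq d(x,x')\leq6$, so $Nf'\in y^\beta C^\infty$. Elliptic regularity for $(N,D^*)$ on unit balls gives $f'\in y^\beta C^\infty$.
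\end{proof}

\subsection{Smoothness on the kernel of the X-ray transform}

\begin{proposition}\label{prop:reg}
If $f\in y^\beta C^0$ with $\beta<2d$, and $I_mf=0$, then $Nf\in y^{\beta'}C^\infty$ for some $\beta'$.
\end{proposition}

\begin{proof}
We may assume $d<\beta<2d$. Fix $a\in(\frac12,\frac d\beta)$, and put $\delta_0=\min(1,2d-\beta,d-a\beta)>0$ and $\phi=\pi_m^*f$.

Let $z_0=(x_0,v_0)\in S\tM$ and $y_0=y(x_0)$. Using normal coordinates at $x_0$, consider
\[
W(x,v)=e^{i\xi\cdot x}W_0(x,v),\qquad\xi\in\R^{d+1},
\]
where $W_0$ has uniformly bounded derivatives and is supported in a ball of small fixed radius about $z_0$. We will find $B$ such that, for all $Y\geq(2y_0)^B$ and all $k$,
\begin{equation}\label{eq:goal}
\Big|\int_\R\chi(t/3)\int_{S\tM}W\,\phi\circ\varphi_t\dd\mu\dd t\Big|\leq C_k\,y_0^{2d}\big(Y^{\beta+1}\langle\xi\rangle^{-k}+Y^{-\delta_0/2}\big).
\end{equation}
This suffices. Indeed, after a cutoff near $x_0$, the Fourier transform of a component of $Nf$ is a sum of boundedly many such integrals. Given $L$, take $Y=(2y_0)^B\langle\xi\rangle^{2L/\delta_0}$ and $k$ large. The right side is then at most $C_Ly_0^{\beta'}\langle\xi\rangle^{-L}$, and $\beta'=2d+B(\beta+1)$ does not depend on $L$.

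Let $T=A\log Y$ be as in Proposition \ref{prop:glue}, and let $\phi_T=\phi\cdot\mathbf 1_{B(x_0,T)}\circ\pi$.

\emph{Step 1: discarding high orbits.} Set $V=1-\chi(y/Y)$ and
\[
\rho=\chi\Big(\int_{-2T}^{2T}V\circ\varphi_t\dd t\Big),\qquad\rho^+=\chi\Big(\int_0^{2T}V\circ\varphi_t\dd t\Big).
\]
If $\rho(z)\neq0$, then $y(\varphi_tz)\leq2e^2Y$ for $|t|\leq2T$. We claim that
\begin{equation}\label{eq:step1}
\Big|\int_\R\int W\rho\;\phi_T\circ\varphi_t\dd\mu\dd t\Big|\leq CY^{-1}+C_ky_0^dTY^{\beta-d}\big(T^k\langle\xi\rangle^{-k}+y_0^dTY^{-d}\big).
\end{equation}

Let $\psi\geq0$ be a translate of a fixed smooth function of integral $1$, supported in $[2T,2T+1]$. For a bounded function $F$ supported in $\operatorname{supp}W_0$, let $F^\sharp\,\nu\otimes\nu$ be the image of $F(z)\psi(s)\psi(s')\dd\mu\dd s\dd s'$ under \eqref{eq:ends}. It is carried by $\Omega^-\times\Omega^+$. From \eqref{eq:J} and \eqref{eq:prod} we get $\|F^\sharp\|_\infty\leq C\|F\|_\infty$ and
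\begin{equation}\label{eq:marg}
\int F^\sharp(x,x')\dd\nu(x)=\int_{B(x_0,1)}F(e(b,x'))\,\psi(d(b,x'))\,\frac{J(x_0,x')}{J(b,x')}\dd b.
\end{equation}
The integral in \eqref{eq:step1} equals $\iint\sigma_0\,\mc Gf\dd\nu\dd\nu$, where $\sigma_0=(W\rho)^\sharp$.

For $F=W\rho^+$, the integrand in \eqref{eq:marg} is $e^{i\xi\cdot b}$ times a compactly supported function whose $k$-th derivatives are $O(T^k)$, by Lemma \ref{lem:spheres}. The integral is thus $O(T^k\langle\xi\rangle^{-k})$. For $F=W(\rho-\rho^+)$, the function $F^\sharp(x,x')$ vanishes unless $[x_0,x]$ reaches height $Y/C$. By Lemma \ref{lem:exc}(1), these points $x$ have $\nu$-measure $O(y_0^dTY^{-d})$. The same holds with the two variables exchanged. So both marginals of $\sigma_0$ are bounded in absolute value by
\[
\epsilon:=C_k\big(T^k\langle\xi\rangle^{-k}+y_0^dTY^{-d}\big).
\]

Let $G^\pm$ be the set of $x\in\Omega^\pm$ such that $y\leq C_1Y$ on $[x_0,x]$, where $C_1$ is so large that $\sigma_0$ is carried by $G^-\times G^+$. For $B$ large, these sets satisfy the assumptions of Proposition \ref{prop:glue}, again by Lemma \ref{lem:exc}(1). On $G^-\times G^+$, subtract from $\sigma_0$ its averages in each variable and add back its total average. The result $\sigma$ has integral zero in each variable, and $\|\sigma\|_\infty\leq C$, $\|\sigma-\sigma_0\|_\infty\leq C\epsilon$. By \eqref{eq:dom},
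\[
\iint_{G^-\times G^+}|\mc Gf|\dd\nu\dd\nu\leq Cy_0^dT\int_{y\leq CY}y^\beta\dd\mu\leq Cy_0^dTY^{\beta-d}.
\]
Now \eqref{eq:step1} follows from Proposition \ref{prop:glue}.

\emph{Step 2: a cutoff depending on a single excursion.} For $z$ on an excursion, let $\vartheta(z)=\chi(\int V)$, the integral being taken over this excursion. Put $\vartheta=1$ above $M_0$. In the cusps,
\[
\vartheta=\vartheta_0(Yv_\theta/y),\qquad\vartheta_0(w)=\chi\Big(\int_\R\Big[1-\chi\Big(\frac1{|w|\cosh s}\Big)\Big]\dd s\Big).
\]
The function $\vartheta_0$ is smooth on $\R^d$, vanishes near $0$, and equals $1$ for $|w|\geq1$.

Let $|t|\leq T+1$, and compare $\rho(\varphi_{-t}z)$ with $\vartheta(z)$. If the excursion of $z$ has apex larger than $2e^2Y$, then both vanish: the orbit of $z$ spends two units of time above $2Y$ within a time $\log Y+C$ in the future or in the past. Otherwise $y(z)\le 2e^2Y$, and the excursion of $z$, if there is one, is shorter than $T-1$. The two numbers then agree unless the orbit reaches height $Y$ on \emph{another} excursion, at a time in $[-3T-1,3T+1]$. By Lemma \ref{lem:exc}(2), applied in both time directions,
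\[
\int_{SM}y^\beta|\rho\circ\varphi_{-t}-\vartheta|\dd\mu\leq CTY^{-d}\int_{y\leq2e^2Y}y^\beta\dd\mu\leq CTY^{\beta-2d}.
\]

The function $\vartheta$ varies too fast near the bottom of the cusps, so we replace it by
\[
\Theta=\vartheta+(1-\vartheta)\chi(y/Y^a).
\]
Then $\Theta=1$ for $y\leq Y^a$, and $\Theta=0$ for $y>2e^2Y$. At height $y$, the directions where $\vartheta\neq1$ have measure $O((y/Y)^d)$. Hence $\int y^\beta|\Theta-\vartheta|\dd\mu\leq CY^{a\beta-d}$. Only the times $|t|\leq T+1$ contribute to \eqref{eq:step1}, so by \eqref{eq:vol} and the invariance of $\mu$,
\begin{equation}\label{eq:step2}
\Big|\int_\R\int W\big(\rho-\Theta\circ\varphi_t\big)\phi_T\circ\varphi_t\dd\mu\dd t\Big|\leq Cy_0^dT^2Y^{-\delta_0}.
\end{equation}

\emph{Step 3: large times.} We claim that
\begin{equation}\label{eq:step3}
\Big|\int_\R(1-\chi(t/3))\int W\,(\Theta\phi_T)\circ\varphi_t\dd\mu\dd t\Big|\leq C_kTY^\beta\langle\xi\rangle^{-k}.
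\end{equation}
The two signs of $t$ are treated alike. By \eqref{eq:J}, the part $t>0$ equals
\[
\int_{2\leq d(x_0,x')\leq T}\int_{B(x_0,1)}e^{i\xi\cdot b}\,W_0(e(b,x'))\,\big(1-\chi(d(b,x')/3)\big)\,(\Theta\phi)(-e(x',b))\,\frac{\mathrm db\dd x'}{J(b,x')}.
\]
On the fiber above $x'$, the function $\phi$ is a polynomial. Its coefficients are $O(Y^\beta)$ unless $\Theta$ vanishes on this fiber. Suppose we know that $b\mapsto\Theta(-e(x',b))$ has uniformly bounded derivatives. Then Lemma \ref{lem:spheres} and integration by parts bound the inner integral by $C_kY^\beta\langle\xi\rangle^{-k}J(x_0,x')^{-1}$, and \eqref{eq:step3} follows.

To bound these derivatives we may assume $y:=y(x')\geq Y^a\geq e^7y_0$. The ball of radius $\log(y/y_0)-1$ about $x'$ lies in a horoball, so it has curvature $-1$. By convexity, the segments from $x'$ to the points of $B(x_0,1)$ leave this ball at bounded distance from each other. So the oscillation of $b\mapsto e(x',b)$ is $O(y_0/y)$. Interpolating with Lemma \ref{lem:spheres}(1), its derivatives of any positive order are $O((y_0/y)^{1-\eps})$ for any $\eps>0$. Fix $\eps$ with $a(2-\eps)>1$, which is possible as $a>1/2$. The derivatives in $b$ of $Yv_\theta/y$ are then $O(y_0Y^{1-a(2-\eps)})$. They are bounded if $B\geq(a(2-\eps)-1)^{-1}$, which proves the claim.

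Finally, $(\Theta\phi_T)\circ\varphi_t=\phi\circ\varphi_t$ on the support of $W$ for $|t|\leq6$. So \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} give \eqref{eq:goal}, the powers of $T$ being absorbed by small powers of $Y$.
\end{proof}

\section{X-ray transform and symmetric tensors}\label{sec:xray}

\subsection{Tensors of slow growth}

For slowly growing tensors, the classical argument of \cite{Liv72,CS98} applies; compare \cite[Section 5]{BL1}. Let $\nabla^v$ and $\nabla^h$ be the vertical and horizontal gradients on $SM$, with values in $v^\perp$, and let $\mc R=R(\cdot,v)v$ be the curvature operator. The \emph{Pestov identity} \cite[Lemma 2.1 and Proposition 2.2]{PSU15} states that, for $w\in C^\infty_{\mathrm{comp}}(SM)$,
\begin{equation}\label{eq:pestov}
2\langle\nabla^hw,\nabla^vXw\rangle=\|\nabla^hw\|^2-\langle\mc R\nabla^vw,\nabla^vw\rangle+d\,\|Xw\|^2.
\end{equation}
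It extends to all $w\in H^1(SM)$ with $\nabla^vXw\in L^2$. Indeed, cutoffs on $M$ with bounded gradient reduce to compact support. Then Friedrichs' lemma shows that mollification converges in the norm $\|w\|_{H^1}+\|\nabla^vXw\|$.

\begin{proposition}\label{prop:slow}
If $f\in y^\eps C^1$ for all $\eps>0$ and $I_mf=0$, then $f=Dp$, where $p\in y^\eps C^0$ for all $\eps>0$.
\end{proposition}

\begin{proof}
Let $z_*$ have a dense forward orbit, and set $u(\varphi_tz_*)=\int_0^t\pi_m^*f(\varphi_sz_*)\dd s$. Let $z$ and $\varphi_Lz$ be points of this orbit at a small distance $r$, with $L$ large. The closing lemma gives a periodic point $z'$, of period $L+O(r)$, with $d(\varphi_tz,\varphi_tz')\leq Cre^{-c\min(t,L-t)}$ on $[0,L]$. Moreover $y(\varphi_tz)\leq Cy(z)e^{\min(t,L-t)}$. For $\eps<c$, the assumption $I_mf=0$ thus gives
\[
|u(\varphi_Lz)-u(z)|\leq C_\eps\,y(z)^\eps r.
\]
The same holds for small $L$, by comparing both points with a much later point of the orbit. So $u$ extends to a locally Lipschitz function with $Xu=\pi_m^*f$ and $|u|+|\nabla u|=O(y^\eps)$ for all $\eps>0$. In particular $u\in H^1(SM)$.

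Let $\pi_{m-1}^*p$ be the orthogonal projection of $u$, in each fiber, onto the homogeneous polynomials of degree $m-1$. Put $w=u-\pi_{m-1}^*p\in H^1$. Then $P:=Xw=\pi_m^*(f-Dp)$ is a homogeneous polynomial of degree $m$ in $v$, so $\nabla^vXw\in L^2$. Writing $\operatorname{grad}$ for the Euclidean gradient in $T_xM$, we have $\nabla^vP=\operatorname{grad}P-mPv\perp v$. Hence, pointwise,
\[
\langle\nabla^vP,\nabla^hw\rangle=\langle\operatorname{grad}P,\nabla^hw+(Xw)v\rangle-mP^2.
\]
The components of $\nabla^hw+(Xw)v$ are the horizontal derivatives of $w$ along fixed vectors of $T_xM$. Like $w$, they are orthogonal in each fiber to the homogeneous polynomials of degree $m-1$. So the first term integrates to zero, and the left side of \eqref{eq:pestov} equals $-2m\|Xw\|^2$. The right side is at least $d\|Xw\|^2$. Thus $Xw=0$, that is $f=Dp$.
\end{proof}

\subsection{The zero Fourier mode}

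Lift a cusp to $[1,\infty)\times\R^d$, and let $\Lambda'\subset\Lambda$ be the lattice of translations. The \emph{zero Fourier mode} $f_0$ of a tensor $f$ is its average over $\R^d/\Lambda'$. It is again $\Lambda$-invariant. If $f\in y^\beta C^\infty$, then $(y\partial_\theta)^\alpha f=O(y^\beta)$ for all $\alpha$. By Wirtinger's inequality on the torus,
\begin{equation}\label{eq:nonzero}
f-f_0=O(y^{-\infty})\quad\text{with all its covariant derivatives}.
\end{equation}

\begin{proposition}\label{prop:zero}
Let $f\in y^\beta C^\infty$, $\beta>0$, satisfy $I_mf=0$. There is $p\in y^\beta C^\infty$ such that $f-Dp\in y^\eps C^\infty$ for all $\eps>0$.
\end{proposition}

\begin{proof}
We work in one cusp at a time. Let $h=(1-\chi(y/2))f_0$, and write
\[
\pi_m^*h=\sum_{j=0}^mv_y^{m-j}P_j(y,v_\theta),
\]
with $P_j$ homogeneous of degree $j$ in $v_\theta$. If $Q(y,v_\theta)$ is homogeneous of degree $j$, then \eqref{eq:X} gives
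\begin{equation}\label{eq:XQ}
X(v_y^iQ)=v_y^{i+1}(y\partial_y+j)Q-i\,v_y^{i-1}|v_\theta|^2Q.
\end{equation}
Taking $i=m-1-j$ and $Q=y^{-j}\int_1^ys^{j-1}P_j(s,\cdot)\dd s$, we can remove $P_j$ at the price of changing $P_{j+2}$. We do so for $j=0,\dots,m-1$ in turn. This gives $p\in y^\beta C^\infty$, supported in $y\geq2$, such that
\[
\pi_m^*(h-Dp)=P(y,v_\theta),
\]
with $P$ homogeneous of degree $m$. The construction commutes with $O(d)$, so $p$ is $\Lambda$-invariant. By \eqref{eq:nonzero}, it remains to prove that $(y\partial_y)^kP=O(y^\eps)$ for all $k$ and all $\eps>0$.

The integral of $h$ along an excursion of apex $R$ and horizontal direction $\omega$, $|\omega|=1$, is the Abel transform
\begin{equation}\label{eq:abel}
F(R\omega)=\int_\R P\Big(\frac R{\cosh t},\omega\Big)\frac{\mathrm dt}{\cosh^mt}.
\end{equation}
The function $F$ is smooth on $\R^d$ and vanishes near $0$, and $|\partial^\alpha F(\zeta)|\leq C_\alpha\langle\zeta\rangle^{\beta-|\alpha|}$.

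We claim that $F$ is bounded. The common perpendicular of two distinct lifts of the cusp projects to a geodesic arc which leaves the cusp vertically at a point $(1,\theta_1)$ and returns vertically at a point $(1,\theta_2)$. For $\tau\in\Lambda'$ large, close it up by the excursion from $(1,\theta_2)$ to $(1,\theta_1+\tau)$. The two corners of this loop have size $O(1/|\tau|)$, so the loop is shadowed to this accuracy by a closed geodesic. The latter consists of an arc of bounded length and of one excursion with $2R\omega=\tau+O(1)$. By \eqref{eq:nonzero}, the integrals of $f-h$ along excursions are uniformly bounded. Since $I_mf=0$, the function $F$ is bounded on a set $\mc N\subset\R^d$ that meets every ball of some fixed radius.

Fix an integer $k>\beta$, and then a large radius $r$. By Markov's inequality, a polynomial of degree less than $k$ is bounded on a ball of radius $r$ by twice its supremum on the points of $\mc N$ in this ball. On such a ball, $F$ differs from its Taylor polynomial of degree $k-1$ by $O(1)$. The claim follows.

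Interpolating between $F=O(1)$ and $(R\partial_R)^kF=O(R^\beta)$ for all $k$, we get $(R\partial_R)^kF=O(R^\eps)$ for all $k$ and all $\eps>0$. So $\widehat F(s)=\int_0^\infty F(R\omega)R^{-s-1}\dd R$ is holomorphic in $\Re s>0$, and decreases rapidly in closed vertical strips there. For $\Re s>\beta$, \eqref{eq:abel} gives
\[
\widehat F(s)=\sqrt\pi\,\frac{\Gamma(\frac{m+s}2)}{\Gamma(\frac{m+s+1}2)}\int_0^\infty P(y,\omega)y^{-s-1}\dd y.
\]
The reciprocal of the Gamma factor is holomorphic and $O(\langle s\rangle^{1/2})$ in $\Re s>0$. We invert the Mellin transform and move the contour to $\Re s=\eps$. This gives $(y\partial_y)^kP=O(y^\eps)$, uniformly in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Continuous potential tensors are in the kernel. Conversely, let $I_mf=0$. If $f\in y^\beta C^0$ with $\beta<2d$, then Proposition \ref{prop:reg} and Lemma \ref{lem:gauge} reduce us to the case $f\in y^{\beta'}C^\infty$ for some $\beta'>0$. Propositions \ref{prop:zero} and \ref{prop:slow} settle this case. At each step the potential is continuous and bounded by a power of $y$.
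\end{proof}

\subsection{Indicial roots of the symmetric Laplacian}

Let $m\geq1$. For an $(m-1)$-tensor $\mathsf p$ with constant coefficients in the frame $(\mathrm dy/y,\mathrm d\theta/y)$, write $D(y^\lambda\mathsf p)=y^\lambda D(\lambda)\mathsf p$. The volume form is $y^{-d-1}\mathrm dy\dd\theta$, and $-D^*$ is the adjoint of $D$. Therefore
\[
-D^*D(y^\lambda\mathsf p)=y^\lambda\,D(d-\lambda)^\top D(\lambda)\mathsf p,
\]
where the transpose refers to the scalar products on tensors. The \emph{indicial roots} are the complex zeros of $\det\big(D(d-\lambda)^\top D(\lambda)\big)$. For $m=2$ they were computed in \cite{BL1}.

\begin{lemma}\label{lem:roots}
The matrix $D(\lambda)$ is injective for $\lambda>0$. All the indicial roots are real. The smallest positive one is $\lambda_{m,d}$, and it has an $O(d)$-invariant null vector $\mathsf p$. If $m$ is even, then $d<\lambda_{m,d}<d+1$. If $m$ is odd, then $d$ is the only root in $(0,d+1)$, it is simple, and $\pi_m^*D(y^d\mathsf p)$ is a non-zero multiple of $y^dv_y^m$.
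\end{lemma}

\begin{proof}
Let $H$ run over an orthogonal basis of homogeneous harmonic polynomials on $\R^d$, and write $\ell=\deg H$. The polynomials
\[
e_i^{(m)}=v_y^{m-\ell-2i}|v_\theta|^{2i}H(v_\theta),\qquad0\leq2i\leq m-\ell,
\]
form an orthogonal basis of the symmetric $m$-tensors. Indeed, the tensor with polynomial $P$ has squared norm $P(\partial)P/m!$. For fixed $H$, the squared norms are proportional to
\[
w_i=(m-\ell-2i)!\;4^i\,i!\,(\ell+d/2)_i.
\]
By \eqref{eq:XQ},
\[
D(\lambda)e_i^{(m-1)}=(\lambda+\ell+2i)\,e_i^{(m)}-b_i\,e_{i+1}^{(m)},\qquad b_i=m-1-\ell-2i.
\]
So $D(\lambda)$ is injective for $\lambda>0$, and it splits into bidiagonal blocks, one for each $H$ with $\ell\le m-1$.

If $m-\ell=2q+1$, the block is square. It contributes a constant times $\prod_{i=0}^q(\lambda+\ell+2i)(d-\lambda+\ell+2i)$ to the determinant. Its positive roots are the numbers $d+\ell+2i$.

If $m-\ell=2q\geq2$, the block has $q+1$ rows and $q$ columns. By the Cauchy--Binet formula, it contributes a constant times
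\[
\sum_{j=0}^q\frac{w_0}{w_j}\prod_{i<j}\frac{(\lambda+\ell+2i)(d-\lambda+\ell+2i)}{b_i^2}.
\]
Since
\[
\frac{w_j}{w_{j+1}b_j^2}=\frac{q-j}{4(j+1)(\ell+d/2+j)(q-j-\frac12)},
\]
this sum is $\mc P_{q,d+2\ell}(\lambda+\ell)$.

We now locate the zeros of $\mc P_{q,d}$ for any $d\geq1$. Let $z=\lambda(d-\lambda)/4$, so that $(\frac\lambda2)_j(\frac{d-\lambda}2)_j=\prod_{i<j}\big(z+i(i+\frac d2)\big)$. For $0\le n\le q$, let $S_n(z)$ be the sum \eqref{eq:P} with $(-q)_j$ replaced by $(-n)_j$. These are the continuous dual Hahn polynomials with parameters $(\frac d4,\frac d4,\frac12-q-\frac d4)$. They satisfy \cite[\S9.3]{KLS10}
\begin{gather*}
-zS_n=A_nS_{n+1}-(A_n+C_n)S_n+C_nS_{n-1},\\
A_n=(n+\tfrac d2)(n+\tfrac12-q),\qquad C_n=n(n-\tfrac12-q).
\end{gather*}
We have $A_{n-1}C_n>0$ for $1\leq n<q$. So the zeros of $S_q$ are the eigenvalues of a real symmetric tridiagonal matrix, and they are real. They are negative, as $S_q$ has positive coefficients. Hence the zeros of $\mc P_{q,d}$ are real and lie outside $[0,d]$.

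At $\lambda=d+1$, the terms of \eqref{eq:P} with $j\geq1$ are negative and contain the factor $(\frac{d+1}2)_j/(\frac d2)_j>1$. By the Chu--Vandermonde identity,
\[
\mc P_{q,d}(d+1)<\sum_{j=0}^q\frac{(-q)_j(-\frac12)_j}{(\frac12-q)_j\,j!}=\frac{(1-q)_q}{(\frac12-q)_q}=0.
\]
As $\mc P_{q,d}(d)=1$, there is a zero in $(d,d+1)$.

In both cases, the roots of a block are real and its positive roots are at least $d+\ell$. So the roots in $(0,d+1)$ come from the $O(d)$-invariant block $\ell=0$, and the smallest is $\lambda_{m,d}$. For $m$ odd, the first row of this block of $D(0)$ vanishes. Thus $D(d)\mathsf p\in\ker D(0)^\top=\R e_0^{(m)}$, which proves the last assertion.
\end{proof}

\subsection{Solenoidal injectivity of the X-ray transform}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with a remark. Suppose that $p$ is bounded by a power of $y$, and that $D^*Dp=0$ high in a cusp. By elliptic regularity on unit balls of $\tM$, all its derivatives are bounded there by the same power. So \eqref{eq:nonzero} applies to $p$. Its zero mode solves a linear system with constant coefficients in the variable $\log y$. Hence
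\begin{equation}\label{eq:exp}
p=\sum_{\lambda,j}y^\lambda(\log y)^j\mathsf p_{\lambda,j}+O(y^{-\infty}),
\end{equation}
where the sum is finite, $\lambda$ runs over the indicial roots, and the expansion can be differentiated.

\emph{Injectivity.} Let $0<\beta<d+1$, and let $f\in y^\beta C^0$ satisfy $D^*f=0$ and $I_mf=0$. Since $d+1\leq2d$, Theorem \ref{thm:kernel} gives $f=Dp$, and \eqref{eq:exp} holds in each cusp. No root $\lambda>\beta$ occurs in it. Otherwise the leading term would contradict $Dp=O(y^\beta)$, because $D(\lambda)$ is injective.

If $\beta<\lambda_{m,d}$, it follows that no positive root occurs. The same is true if $m$ is odd and there is one cusp. Indeed, by Lemma \ref{lem:roots} we then have $\pi_m^*f=a\,y^dv_y^m+o(y^d)$, where $a=0$ exactly when the root $d$ does not occur. The $1$-form $\Tr^{(m-1)/2}f$ is divergence-free, so its flux through $\{y=Y\}$ vanishes. Letting $Y\to\infty$ gives $a=0$.

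In both cases $p$ and $\nabla p$ are bounded by a power of $1+\log y$. We may therefore integrate by parts, and $\|f\|^2_{L^2}=-\langle p,D^*f\rangle=0$.

\emph{Optimality.} Let $\lambda=\lambda_{m,d}$, and let $\mathsf p$ be the null vector of Lemma \ref{lem:roots}. Being $O(d)$-invariant, it is defined in every cusp. Let $p_0$ vanish on $M_0$ and equal $a_i(1-\chi(y/2))y^\lambda\mathsf p$ in the $i$-th cusp, with $(a_i)\neq0$. Then $h=D^*Dp_0$ is smooth and compactly supported. If $m$ is odd, there are at least two cusps by assumption. We can then choose $(a_i)$ so that $h$ is orthogonal to the parallel tensor $K$ defined by $\pi_{m-1}^*K=1$.

Let $p\in H^1$ be an $(m-1)$-tensor and $u=\pi_{m-1}^*p$. By \eqref{eq:pestov} and the Cauchy--Schwarz inequality, $\|\nabla u\|\leq C\|\nabla^vXu\|\leq C\|Dp\|$. The Poincaré inequality holds on the fibers of $SM$. It also holds on $M$, since the essential spectrum of the Laplacian starts at $d^2/4$. Hence
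\[
\|p\|_{H^1}\leq C\|Dp\|_{L^2}\qquad\text{whenever}\quad\int_{SM}\pi_{m-1}^*p\dd\mu=0.
\]
The condition is automatic for $m$ even, and it defines a complement of $\R K$ for $m$ odd. By the Lax--Milgram theorem, there is $p_1\in H^1$ with $D^*Dp_1=-h$. Elliptic regularity and \eqref{eq:vol} give $p_1=O(y^{d/2})$. So $p_1$ has an expansion \eqref{eq:exp} without positive roots.

The tensor $f=D(p_0+p_1)$ lies in $y^\lambda C^\infty\cap\ker D^*$, and $I_mf=0$. It is not zero, since its leading term in the $i$-th cusp is $a_iy^\lambda D(\lambda)\mathsf p$.
\end{proof}

\subsection{Manifolds of finite volume}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We now let $\log y$ be the distance in $M$ to the image of $o$. In place of \eqref{eq:vol} we have, for some $c,C>0$,
\[
\mu\{y\geq Y\}\leq CY^{-c},\qquad B(x,r)\to M\ \text{ is at most $C_r\,y(x)^C$-to-one}.
\]
The first bound holds because $M$ has finitely many ends, which are quotients of horoballs \cite{Ebe80}, and horospheres contract exponentially. The second holds because $\Gamma o$ has at most $Ce^{Cs}$ points in a ball of radius $s$. Lemmas \ref{lem:spheres}, \ref{lem:exc}(1), \ref{lem:moll} and \ref{lem:gauge}, and Propositions \ref{prop:glue} and \ref{prop:slow}, used the form of the ends only through \eqref{eq:vol}. They remain valid, with the exponents changed accordingly in Lemma \ref{lem:exc}(1) and in \eqref{eq:dom}.

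As $f$ is bounded, the cutoffs $\rho$ and $\Theta$ are not needed in the proof of Proposition \ref{prop:reg}. Define $G^\pm$ as in Step 1 of that proof, and take $\sigma_0=W^\sharp\mathbf 1_{G^-\times G^+}$. We have $\nu(\Omega^\pm\setminus G^\pm)\leq Cy_0^CTY^{-c}$. This bounds $\|W^\sharp-\sigma_0\|_{L^1}$ up to a constant. Together with \eqref{eq:marg}, it also shows that the marginals of $\sigma_0$ are $O(\langle\xi\rangle^{-k}+y_0^CTY^{-c})$. Since $|\mc Gf|\leq CT$, Proposition \ref{prop:glue} gives
\[
\Big|\int_\R\int W\,\phi_T\circ\varphi_t\dd\mu\dd t\Big|\leq CY^{-1}+C_kT\big(\langle\xi\rangle^{-k}+y_0^CTY^{-c}\big).
\]
Step 3 applies with $\Theta=1$ and $\beta=0$. Choosing $Y$ as before, we get $Nf\in y^{\beta'}C^\infty$ for some $\beta'$.

The tensor $Nf$ is also bounded, so by interpolation $Nf\in y^\eps C^\infty$ for all $\eps>0$. Lemma \ref{lem:gauge} and Proposition \ref{prop:slow} give $f=Dp$ with $p\in y^\eps C^0$ for all $\eps>0$. In particular $p\in L^2$. If $D^*f=0$, then $p$ is smooth by ellipticity. Integrating by parts against cutoffs with bounded gradient, we get $\|f\|_{L^2}^2=-\langle p,D^*f\rangle=0$.
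\end{proof}

\subsection{Tensors of exponential growth}

The following examples come from conformal Killing tensors.

\begin{proposition}\label{prop:exp}
Let $M$ be an orientable cusp manifold of dimension $2$, and $m\geq0$. There is a smooth symmetric $m$-tensor $f=O(e^{Cy})$ with $I_mf=0$ which is not of the form $Dp$ with $p$ continuous.
\end{proposition}

\begin{proof}
The surface $M$ is conformal to a compact Riemann surface with punctures. By the Riemann--Roch theorem, there is a non-zero meromorphic section $s(z)\partial_z^{\otimes(m+1)}$ with poles only at the punctures. Write locally $g=e^{2\omega}|\mathrm dz|^2$, and let $\zeta$ be the momentum dual to $z$. Then $u=\Re(s\zeta^{m+1})$ is a well-defined function on $SM$. Hamilton's equations give $\zeta\dot z=\frac12$ and $\dot\zeta=\partial_z\omega$ on $SM$, so
\[
Xu=\Re\Big(\big(\tfrac12s'+(m+1)s\,\partial_z\omega\big)\zeta^m\Big)=\pi_m^*f
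\]
for a smooth $m$-tensor $f$. Thus $I_mf=0$. A holomorphic coordinate at a puncture has modulus $e^{-cy}$, so $f=O(e^{Cy})$. If $f=Dp$, then $u-\pi_{m-1}^*p$ is continuous and flow-invariant, hence constant. This is impossible, because $u$ has non-zero Fourier modes of degree $\pm(m+1)$ in the fibers.
\end{proof}

\end{document}
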